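\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\ds}{\delta_{\rm spec}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spectral supersaturation beyond the square-root range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a color-critical graph with chromatic number $r+1$, and let $c(n,F)$ be the least number of copies of $F$ in the Tur\'an graph $T_{n,r}$ plus one edge. Fang, Li, Lin and Ma proved that for $q\le\delta\sqrt n$, an $n$-vertex graph whose spectral radius reaches that of $T_{n,r}$ plus some $q$ edges has at least $q\,c(n,F)$ copies of $F$. For every color-critical $F$, we determine the minimum number of copies under this hypothesis up to a factor $1+O(1/n)$ in a linear range of $q$, and asymptotically for all $q=o(n^2)$. The range of validity of their theorem is governed by an explicit invariant $\kappa_F$. If $\kappa_F>1$, the theorem extends to a linear range. If $\kappa_F<1$, the order $\sqrt n$ is correct, and we find the optimal $\delta$ outside one degenerate case. In particular, the optimal $\delta$ is not a function of the chromatic number, contrary to a speculation of Chen and Li. For all sufficiently large cliques we cover the entire range of $q$, by proving a spectral analogue of Reiher's clique density theorem. The same statement for triangles is false.
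\end{abstract}

\section{Introduction}

A graph with more edges than the Tur\'an number of $F$ contains many copies of $F$, and the supersaturation problem is to find out how many. For cliques, Lov\'asz and Simonovits \cite{LS} solved the problem just above the Tur\'an number. The asymptotic answer at every edge density is the clique density theorem of Razborov \cite{Raz}, Nikiforov \cite{Nik11} and Reiher \cite{Rei}.

In this paper $F$ is a {\it color-critical} graph of order $f$ with $\chi(F)=r+1\ge3$, so $F$ becomes $r$-colorable when a suitable edge is removed. We write $N_F(G)$ for the number of copies of $F$ in $G$. Let $\mathcal T_{n,r,q}$ consist of the Tur\'an graph $T_{n,r}$ with $q$ further edges placed in all possible ways, and let $c(n,F)$ be the minimum of $N_F$ over $\mathcal T_{n,r,1}$. Mubayi \cite{Mub} showed that $e(T_{n,r})+q$ edges force $q\,c(n,F)$ copies of $F$ in a linear range of $q$. Pikhurko and Yilma \cite{PY} showed that in such a range the extremal graphs lie in $\mathcal T_{n,r,q}$, and they found the minimum asymptotically for all $q=o(n^2)$.

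Bollob\'as and Nikiforov \cite{BN} were the first to count cliques in terms of the spectral radius $\lambda(G)$, and Ning and Zhai \cite{NZ} asked for a spectral form of Mubayi's theorem. Put
\[
\lambda_{n,q}=\min_{T\in\mathcal T_{n,r,q}}\lambda(T),\qquad
h_F(n,q)=\min\{N_F(G): |G|=n,\ \lambda(G)\ge\lambda_{n,q}\},
\]
and call a graph attaining $h_F(n,q)$ a {\it minimizer}. After work of Li, Feng and Peng \cite{LFP} on triangles, the question was answered as follows.

\begin{thm}[Fang--Li--Lin--Ma \cite{FLLM}]\label{thm-FLLM}
There is $\delta=\delta(F)>0$ such that for all large $n$ and $1\le q\le\delta\sqrt n$,
\begin{equation}\label{star}
h_F(n,q)\ge q\,c(n,F),\quad\text{and every minimizer belongs to }\mathcal T_{n,r,q}.
\end{equation}
\end{thm}

Let $\ds(F)\in(0,\infty]$ be the supremum of the admissible $\delta$, and put
\[
\delta_0=\sqrt2\cdot\frac{r-1}{r},\qquad \delta_1=\sqrt{\frac{2(r-1)}{r}}.
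\]
An example in \cite{FLLM} shows that $\ds$ is finite for cliques. Chen and Li \cite{CL} proved that $\ds(F)=\delta_0$ for cliques and odd cycles, and speculated that $\ds(F)$ depends only on $\chi(F)$. They also bounded $N_F(G)$ for general $F$ when $\lambda(G)-\lambda(T_{n,r})=O(n^{-1/2})$, and raised the case of a constant gap. For $F=K_{r+1}$ with $r\ge3$, Wu and Lu \cite{WL} also obtained the value $\delta_0$. Moreover, they found the largest spectral radius of a graph with fewer than $q\,c(n,F)$ copies, exactly for $q<n/r$ and up to $o(1)$ for $q=O(n)$. As far as we know, there has been no sharp result on $h_F(n,q)$ for general $F$ beyond the square-root range, and none for any $F$ beyond the linear range.

\begin{prob}
For every color-critical $F$, find the range of $q$ in which \eqref{star} holds, and find $h_F(n,q)$ beyond this range.
\end{prob}

\subsection{Main results}

Throughout, $m=n/r$ and $\lambda_0=(r-1)m$. The answers are expressed through the nearly proper colorings of $F$.

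\begin{defn}
For $j\ge1$, let $b_j$ be the number of maps $V(F)\to[r]$ whose monochromatic edges form a star with $j$ edges. Thus $b_1>0$. Let $\bar f+2$ be the average size, over the maps counted by $b_1$, of the color class containing the monochromatic edge. Put
\[
\kappa_F=\frac{(r-1)b_2}{b_1},\qquad \zeta_F=\frac{r\bar f-f+2}{r-1},\qquad
\rho(t)=\sum_{j\ge3}\frac{b_j}{2b_1}\cdot\frac{t^j}{m^{j-1}}.
\]
Let $\theta_F\in[\delta_0,\infty]$ be the infimum of all $\delta$ for which some finite vector $\bm u$ with positive entries satisfies
\begin{equation}\label{eq-theta}
\|\bm u\|_1<\delta,\qquad \|\bm u\|_2>\delta_0,\qquad rb_3\|\bm u\|_3^3<2b_1|\zeta_F|\,\delta .
\end{equation}
\end{defn}

Two added edges with a common end raise the spectral radius more than two disjoint ones, but they may also create more copies of $F$. The number $\kappa_F$ is the ratio of the second effect to the first.

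\begin{thm}\label{thm-range}
Let $F$ be color-critical with $\chi(F)=r+1\ge3$.
\begin{enumerate}
\item[\rm(i)] If $\kappa_F>1$, then there is $\delta_F>0$ such that \eqref{star} holds for all large $n$ and $1\le q\le\delta_Fn$.
\item[\rm(ii)] If $0<\kappa_F<1$, then $\ds(F)=\delta_1$. If $\kappa_F=1$, then $\ds(F)\ge\delta_1$.
\item[\rm(iii)] If $\kappa_F=0$, then $\delta_0\le\ds(F)\le\delta_1$. Moreover, $\ds(F)=\min\{\delta_1,\theta_F\}$ unless $b_3=\zeta_F=0$.
\end{enumerate}
\end{thm}

For every $r$, each of $\delta_0$, $\delta_1$ and $\infty$ occurs as a value of $\ds$ (Corollary \ref{cor-examples}), so the speculation of Chen and Li is false. In the borderline cases $\kappa_F=1$ and $b_2=b_3=\zeta_F=0$ we obtain only bounds on $\ds(F)$. The next two theorems have no exceptional cases.

As in \cite{FLLM}, let $L_{n,r,k}$ be $T_{n,r}$ with a $k$-edge star (a triangle if $k=3$) placed in a smallest part.

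\begin{thm}\label{thm-linear}
For every color-critical $F$ there is $\delta_F>0$ such that the following holds for all large $n$ and $1\le q\le\delta_Fn$. If $k$ is the least positive integer with $\lambda(L_{n,r,k})\ge\lambda_{n,q}$, then $k+\binom k2/\lambda_0=q+O_F(1)$ and
\[
h_F(n,q)=\big(1+O_F(1/n)\big)\,c(n,F)\cdot
\begin{cases}
q&\text{if }\kappa_F\ge1,\\
k+\kappa_F(q-k)+\rho(k)&\text{if }\kappa_F<1.
\end{cases}
\]
\end{thm}

For larger $q$, vertices with many neighbors in every part come into play. For $\xi\in[0,1]^r$ define
\[
p_F(\xi)=\frac{r}{2b_1}\sum_{u\in V(F)}\sum_{\psi}\prod_{v\in N(u)}\xi_{\psi(v)},\qquad
g(\xi)=\frac{(\xi_1+\dots+\xi_r)^2-(r-1)^2}{2(r-1)},
\]
where $N(u)$ is the neighborhood of $u$ in $F$, and $\psi$ runs over the proper colorings of $F-u$ with colors in $[r]$. For $y\ge0$ let
\[
\Phi_F(y)=\inf\Big\{z+\sum_{j=1}^{\ell}p_F(\xi^j):\ z\ge0,\ \ell\ge0,\ \xi^j\in[0,1]^r,\ z+\sum_{j=1}^{\ell}g(\xi^j)\ge y\Big\},
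\]
and let $\varphi_F=\inf\{p_F(\xi)/g(\xi):g(\xi)>0\}$.

\begin{thm}\label{thm-asym}
Let $F$ be color-critical. If $q\to\infty$ and $q=o(n^2)$, then
\[
h_F(n,q)=(1+o(1))\,m\,\Phi_F(q/m)\,c(n,F).
\]
Moreover, $0<\varphi_F\le1$, and $h_F(n,q)=(\varphi_F+o(1))\,q\,c(n,F)$ if in addition $q/n\to\infty$.
\end{thm}

The case $q=\Theta(n^2)$ remains, and we settle it for large cliques. Let $0<\gamma<1$. For $0<a\le1$ put $t=\lfloor1/a\rfloor$ and $b=1-ta$. The function $\frac{ta}{\gamma+a}+\frac{b}{\gamma+b}$ is continuous and strictly decreasing in $a$, and it equals $1$ for exactly one $a$. For this $a$, define
\[
\Gamma_s(\gamma)=\binom ts a^s+\binom t{s-1}a^{s-1}b ,
\]
and set $\Gamma_s(0)=0$. The complete multipartite graph with $t$ parts of size $an$ and one of size $bn$ has spectral radius $\gamma n$ and $\Gamma_s(\gamma)n^s$ copies of $K_s$. So the following bound is asymptotically sharp.

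\begin{thm}\label{thm-density}
There is an absolute constant $\gamma_0<1$ such that for every $s\ge4$, every $n$-vertex graph $G$ with $\lambda(G)\ge\gamma_0n$ satisfies
\begin{equation}\label{eq-density}
N_{K_s}(G)\ge\Gamma_s\big(\lambda(G)/n\big)\,n^s .
\end{equation}
If $s\ge1+1/(1-\gamma_0)$, then \eqref{eq-density} holds for every graph $G$.
\end{thm}

Spreading the added edges evenly shows that $\lambda_{n,q}=\lambda_0+2q/n+o(n)$. Hence, for every sufficiently large $r$, Theorems \ref{thm-linear}--\ref{thm-density} give $h_{K_{r+1}}(n,q)$ asymptotically for all $q$. We conjecture that \eqref{eq-density} holds for all $s\ge4$ and all graphs, but we have not proved this. It fails for $s=3$. Indeed, the join of $K_{n/4}$ and $T_{3n/4,2}$ has spectral radius $(\frac34+o(1))n$ and $(\frac{47}{768}+o(1))n^3$ triangles, whereas $\Gamma_3(\frac34)=\frac{48}{768}$.

\subsection{Proof ingredients}

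We measure the spectral radius in units of one added edge, by putting
\[
\sigma(G)=\tfrac n2\big(\lambda(G)-\lambda(T_{n,r})\big).
\]
We write $G=K+H-M$ if $G$ arises from a complete $r$-partite graph $K$ of order $n$ by adding a graph $H$ of {\it class-edges} (pairs inside a part) and deleting a graph $M$ of {\it cross-edges}. In this situation put
\begin{gather*}
\alpha=e(H),\qquad \beta=e(M),\qquad D=e(T_{n,r})-e(K),\qquad \tau=\beta+\tfrac{r-1}{r}D,\\
\pi=\frac1{\lambda_0}\sum_v\binom{d_H(v)}2,\qquad R=\sum_v\rho(d_H(v)).
\end{gather*}
Our first tool expands the spectral radius and the number of copies to the same precision.

\begin{thm}\label{first-key}
Let $1\le q\le n$ and $G=K+H-M$ with $\alpha+\tau=O(q)$. Then
\begin{align}
\sigma(G)&=\alpha+\pi-\tau+O\big(q(1+\tau)/n\big),\label{eq-spec}\\
N_F(G)/c(n,F)&\ge\alpha+\kappa_F\pi+R-O\big(q(1+\tau)/n\big).\label{eq-count}
\end{align}
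If $\beta=0$ and $H$ is a star forest, then \eqref{eq-count} is an equality up to its error term.
\end{thm}

Expansions of the type \eqref{eq-spec} appear in \cite{CL} for $O(\sqrt n)$ edits, and in \cite{WL} for $\beta=0$ or with error $o(n)$. The second tool allows $o(n^2)$ edits. Describing exceptional vertices by their density vectors, and counting the copies through them by a polynomial such as $p_F$, are ideas of Pikhurko and Yilma \cite{PY}; see also \cite{WL} for cliques in the spectral setting.

\begin{thm}\label{second-key}
For every small $\eps>0$ there is $\eta>0$ with the following property. Let $G$ differ in $o(n^2)$ edges from a copy of $T_{n,r}$ with parts $U_1,\dots,U_r$, and put $\xi_i(v)=|N(v)\cap U_i|/|U_i|$. Let $V_i$ be the set of vertices $v$ with $\xi_i(v)\le\eps$ and $\xi_j(v)\ge1-\eps$ for all $j\ne i$. Let $X$ be the set of all other vertices, $X'=\{v\in X:p_F(\xi(v))\ge\eta\}$, and $\alpha=\sum_ie(G[V_i])$. Then for large $n$,
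\begin{align}
\sigma(G)&\le(1+O(\eps))\alpha+m\sum_{v\in X'}\big(g(\xi(v))+o(1)\big)-\tfrac12\eta m|X\setminus X'|+O(1),\label{eq-spec2}\\
N_F(G)/c(n,F)&\ge(1-O(\eps))\Big(\alpha+m\sum_{v\in X'}p_F(\xi(v))\Big).\label{eq-count2}
\end{align}
\end{thm}

Theorem \ref{thm-density} needs a different argument. We pass to weighted graphs and Lagrange multipliers, as Nikiforov \cite{Nik11} and Reiher \cite{Rei} do. We then use the second variation to show that an optimal weighted graph for $K_4$ is complete. The clique-to-clique theorem of Ma, Wang and Zhu \cite{MWZ} carries the result to larger cliques.

\medskip
Section \ref{sec-pre} collects the results that we quote and a lemma on complete multipartite graphs. Theorems \ref{first-key} and \ref{second-key} are proved in Sections \ref{sec-first} and \ref{sec-second}, and the main results in Section \ref{sec-main}. Section \ref{sec-app} evaluates them for particular graphs.

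\section{Preliminaries}\label{sec-pre}

We abbreviate $c=c(n,F)$, $\kappa=\kappa_F$ and $\zeta=\zeta_F$. Implied constants depend only on $F$ and on the constants implied in the hypotheses. Each copy of $F$ corresponds to $|{\rm Aut}(F)|$ embeddings. We use the standard fact that a complete multipartite graph has only one positive eigenvalue, and three quoted results. The first follows from the removal lemma and Nikiforov's stability theorem \cite{Nik09}.

\begin{thm}[{\cite[Theorem 2.8]{FLLM}}]\label{thm-stab}
If an $n$-vertex graph $G$ has $N_F(G)=o(n^f)$ and $\lambda(G)\ge\lambda_0-o(n)$, then $G$ differs from a copy of $T_{n,r}$ in $o(n^2)$ edges.
\end{thm}

\begin{thm}[{\cite[Theorem 6.4]{FLLM}}]\label{thm-L}
Let $n$ be large and $1\le k\le n/(20^3r)$. A complete $r$-partite graph of order $n$ with $k$ class-edges added has spectral radius at most $\lambda(L_{n,r,k})$.
\end{thm}

The third is the case $K_4\to K_s$ of \cite[Theorem 1.2]{MWZ}, written in our parametrization; see also \cite{LLZ}.

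\begin{thm}[Ma--Wang--Zhu \cite{MWZ}]\label{thm-MWZ}
Let $s>4$ and $2/3<\gamma<1$. If an $n$-vertex graph has at least $\Gamma_4(\gamma)n^4$ copies of $K_4$, then it has at least $\Gamma_s(\gamma)n^s$ copies of $K_s$.
\end{thm}

Let $c_i(K)$ be the number of copies of $F$ created by adding one edge to the $i$th part of $K$.

\begin{lem}\label{lem-K}
Let $K$ be a complete $r$-partite graph of order $n$ with part sizes $n_i=m+t_i$, where $t_i=o(n)$, and let $D=e(T_{n,r})-e(K)$. Then $\sum_it_i^2=2D+O(1)$, and the following hold.
\begin{enumerate}
\item[\rm(i)] $\lambda(T_{n,r})=\lambda_0+O(1/n)$ and $\sigma(K)=-\frac{r-1}rD+O((D+1)^{3/2}/n)$. The Perron vector of $K$ of norm $\sqrt n$ has entries $1+O(\sqrt{D+1}/n)$.
\item[\rm(ii)] $c_i(K)=c_0\big(1+\zeta t_i/m+O((D+1)/n^2)\big)$, where $c_0=(1+O(1/n))\frac{2b_1m^{f-2}}{r|{\rm Aut}(F)|}$ depends only on $n$ and $F$.
\end{enumerate}
\end{lem}

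\begin{proof}
Put $S=\sum_it_i^2$. Then $2e(K)=\lambda_0n-S$, so $S$ exceeds its value for $T_{n,r}$ by $2D$.

(i) Let $\lambda=\lambda(K)$. The Perron entries are proportional to $1/(\lambda+n_i)$, and $\sum_i\lambda/(\lambda+n_i)=r-1$. Expanding in the $t_i$ gives $\lambda=\lambda_0-\lambda S/(\lambda+m)^2+O(S^{3/2}/n^2)$. Hence $\lambda=\lambda_0-\frac{(r-1)S}{rn}+O(S^{3/2}/n^2)$. Apply this to $K$ and to $T_{n,r}$.

(ii) An embedding induces one of the $b_1/r$ maps whose only monochromatic edge has color $i$. Suppose that $f_l$ vertices outside this edge have color $l$. The number of embeddings inducing the map is twice a product of falling factorials, and equals
\[
2m^{f-2}\Big(1+\frac{\sum_lf_lt_l-C}{m}+O\Big(\frac{D+1}{n^2}\Big)\Big),
\]
where $C$ depends only on the map and is invariant under permuting the colors. The average of $f_i$ is $\bar f$, and the average of every other $f_l$ is $(f-2-\bar f)/(r-1)$. Since $\sum_{l\ne i}t_l=-t_i$, the average of $\sum_lf_lt_l$ is $\zeta t_i$.
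\end{proof}

\section{Linearly many edits: Proof of Theorem \ref{first-key}}\label{sec-first}

\begin{proof}[{\bf Proof of \eqref{eq-spec}}]
Let $B=A(H)-A(M)$ and $\lambda=\lambda(G)$. Then $\|B\|=O(\sqrt n)$, so $\lambda=\lambda_0+O(\sqrt n)$. Let $\bm z$ be the Perron vector of $K$ of norm $\sqrt n$. Scale a nonnegative Perron vector of $G$ so that it has the form $\bm x=\bm z+\bm u$ with $\bm u\perp\bm z$. As $A(K)$ is negative semidefinite on $\bm z^\perp$, we have $\lambda\|\bm u\|^2\le\bm u^{\rm T}B\bm x$, and hence $\|\bm x\|=O(\sqrt n)$. The eigen-equation now gives $\|\bm x\|_\infty=O(1)$, so $\|B\bm x\|_1=O(q)$. Also
\begin{equation}\label{eq-double}
n\big(\lambda-\lambda(K)\big)=\bm z^{\rm T}B\bm x ,
\end{equation}
and in particular $\lambda=\lambda_0+O(1)$.

Let $\Pi$ be the projection that averages a vector over each part, so that $\Pi A(K)=A(K)\Pi=A(K)$. From $\lambda\bm x=A(K)\bm x+B\bm x$ we get $\bm x-\Pi\bm x=(B\bm x-\Pi B\bm x)/\lambda$. Taking the inner product of the same equation with $\Pi\bm u\perp\bm z$ gives $\lambda\|\Pi\bm u\|\le\|\Pi B\bm x\|$. The entries of $\Pi B\bm x$ are $O(q/n)$, so those of $\Pi\bm u$ are $O(q/n^2)$. Therefore
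\[
\bm x=\bm z+B\bm x/\lambda+\bm e,\qquad\|\bm e\|_\infty=O(q/n^2).
\]
A walk with two or three edges is determined by its first and last directed edges, so $H\cup M$ has $O(q^2)$ such walks. Substituting the last display twice, we obtain
\[
\bm z^{\rm T}B\bm x=\bm z^{\rm T}B\bm z+\bm z^{\rm T}B^2\bm z/\lambda+O(q^2/n^2).
\]
By Lemma \ref{lem-K}(i), replacing $\bm z$ by the all-ones vector changes the right side by $O(q\sqrt{D+1}/n)$. The first term becomes $2(\alpha-\beta)$, and the second becomes
\[
\frac1\lambda\sum_v\big(d_H(v)-d_M(v)\big)^2=2\pi+O\big(q(1+\beta)/n\big).
\]
Now \eqref{eq-spec} follows from \eqref{eq-double} and Lemma \ref{lem-K}(i).
\end{proof}

\begin{proof}[{\bf Proof of \eqref{eq-count}}]
Fix a star with $j\ge2$ edges in $H$. The number of embeddings of $F$ in $K+H$ whose class-edges are exactly the edges of this star is $(1+O(\sqrt{D+1}/n))\,j!\,b_jm^{f-j-1}/r$. By Lemma \ref{lem-K}(ii), the number of corresponding copies is
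\[
\big(1+O(\sqrt{D+1}/n)\big)\frac{j!\,b_j}{2b_1m^{j-1}}\,c .
\]
For $j=2$ the fraction equals $\kappa/\lambda_0$. Note that $\pi$ and $R$ are $O(q^2/n)$. Let $\alpha_i$ be the number of edges of $H$ in the $i$th part. Summing over all stars, the number of copies of $F$ in $K+H$ whose class-edges form a star is
\begin{equation}\label{eq-stars}
\sum_i\alpha_ic_i(K)+\Big(\kappa\pi+R+O\big(q^2\sqrt{D+1}/n^2\big)\Big)c .
\end{equation}
A cross-edge has an end outside any given star, so it lies in an $O(1/n)$ fraction of the copies belonging to that star. Thus deleting $M$ destroys $O(\beta q/n)\,c$ of these copies. Since $c_i(K)=(1+O(\sqrt{D+1}/n))c$, we get \eqref{eq-count}.

If $H$ is a star forest, then every copy not counted in \eqref{eq-stars} contains two disjoint class-edges, and there are $O(q^2n^{f-4})$ such copies. In this case \eqref{eq-stars} is a formula for $N_F(K+H)$.
\end{proof}

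\section{Exceptional vertices: Proof of Theorem \ref{second-key}}\label{sec-second}

\begin{proof}[{\bf Proof of Theorem \ref{second-key}}]
If $p_F(\xi)=0$, then some coordinate of $\xi$ is $0$. If also $g(\xi)\ge0$, then all other coordinates are $1$. By compactness there is $\eta=\eta(F,\eps)>0$ such that each $v\in X$ has $p_F(\xi(v))\ge\eta$ or $g(\xi(v))\le-\eta$. All but $o(n)$ vertices of $U_i$ lie in $V_i$, so $|X|=o(n)$ and $|V_i\triangle U_i|=o(n)$.

Let $\lambda=\lambda(G)$, and let $\bm x\ge0$ be a Perron vector of norm $\sqrt n$. We have $\|A(G)-A(T_{n,r})\|=o(n)$, and $T_{n,r}$ has only one positive eigenvalue. Hence $\lambda=\lambda_0+o(n)$ and $\sum_v(x_v-1)^2=o(n)$. By the eigen-equation,
\begin{equation}\label{eq-entries}
x_v=\frac{\xi_1(v)+\dots+\xi_r(v)}{r-1}+o(1)\quad\text{uniformly in }v.
\end{equation}
Put $Y_i=\sum_{v\in V_i}x_v$. By the Cauchy--Schwarz inequality,
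\[
\sum_{i\ne j}Y_iY_j\le\frac{r-1}r\big(n-|X|\big)\Big(n-\sum_{v\in X}x_v^2\Big)=\lambda_0n-\lambda_0\sum_{v\in X}\big(1+x_v^2-o(1)\big).
\]
The edges meeting $X$ contribute at most $2\lambda\sum_{v\in X}x_v^2$ to $\lambda n=\bm x^{\rm T}A(G)\bm x$, and the edges inside the sets $V_i$ contribute $(2+O(\eps))\alpha$. Thus
\[
\tfrac n2(\lambda-\lambda_0)\le(1+O(\eps))\alpha+\tfrac12\lambda_0\sum_{v\in X}\big(x_v^2-1+o(1)\big).
\]
By \eqref{eq-entries}, $\frac12\lambda_0(x_v^2-1)=m(g(\xi(v))+o(1))$. This proves \eqref{eq-spec2}.

An edge $uv$ inside some $V_i$ forms $(1+o(1))c$ copies of $F$ with the complete $r$-partite graph on $V_1,\dots,V_r$. Of these, $O(\eps n^{f-2})$ use a non-edge of $G$ at $u$ or $v$, and $o(n^{f-2})$ use another non-edge of $G$. Next let $v\in X'$ and $u\in V(F)$, and let $\psi$ be a proper $r$-coloring of $F-u$. The number of embeddings in $G$ that send $u$ to $v$ and every other $u'$ into $V_{\psi(u')}$ is $m^{f-1}\big(\prod_{u'\in N(u)}\xi_{\psi(u')}(v)+o(1)\big)$. Summing over $u$ and $\psi$ gives $(p_F(\xi(v))+o(1))mc$ copies. All the copies counted are distinct, and $p_F(\xi(v))\ge\eta$ on $X'$. This proves \eqref{eq-count2}.
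\end{proof}

The following consequence is essentially \cite[Theorem 1.6]{FLLM}.

\begin{lem}\label{lem-structure}
There is $\delta_F>0$ such that if $n$ is large, $1\le q\le\delta_Fn$, $\sigma(G)\ge0$ and $N_F(G)\le2qc$, then $G=K+H-M$ with $\alpha+\tau=O(q)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm-stab} we may apply Theorem \ref{second-key} with a small fixed $\eps$. Take $\delta_F$ small in terms of $\eta$. Then \eqref{eq-count2} gives $X'=\varnothing$ and $\alpha\le3q$, and \eqref{eq-spec2} gives $X=\varnothing$. So $G=K+H-M$, where $K$ has parts $V_1,\dots,V_r$. By \eqref{eq-entries}, $\frac12\le x_v^2\le2$ for all $v$, whence $\lambda(G)n\le\lambda(K)n+4\alpha-\beta$. As $D=o(n^2)$, Lemma \ref{lem-K}(i) gives $0\le\sigma(G)\le2\alpha-\beta/2-D/3+O(1)$.
\end{proof}

\section{Proofs of main results}\label{sec-main}

\subsection{Proof of Theorem \ref{thm-range}}

Let $1\le q\le\delta_Fn$. The implied constants below do not grow when $\delta_F$ decreases, and we take $\delta_F$ small in terms of them. By \eqref{eq-spec}, each graph in $\mathcal T_{n,r,q}$ has $\sigma=q+\pi+O(q/n)$, and $\pi=0$ for a matching. Hence
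\begin{equation}\label{eq-threshold}
\tfrac n2\big(\lambda_{n,q}-\lambda(T_{n,r})\big)=q+O(q/n).
\end{equation}
Placing the matching in a part with $c_i(T_{n,r})=c$ and using \eqref{eq-stars}, we get
\begin{equation}\label{eq-matching}
h_F(n,q)\le\big(q+O(q^2/n^2)\big)c .
\end{equation}
Let $G$ be a minimizer. By Lemma \ref{lem-structure} and Theorem \ref{first-key}, we have $G=K+H-M$ with $\alpha+\tau=O(q)$ and
\begin{align}
\alpha+\pi&\ge q+\tau-O\big(q(1+\tau)/n\big),\label{eq-A}\\
\alpha+\kappa\pi+R&\le q+O\big(q(1+\tau)/n\big).\label{eq-B}
\end{align}
Every graph in $\mathcal T_{n,r,q}$ has at least $qc$ copies of $F$. So \eqref{star} follows once we show that $\alpha=q$ and $\tau=0$.

\begin{claim}\label{cl-kappa}
If $\kappa\ge1$, then $\tau=0$. If $\kappa>1$, then also $\alpha=q$.
\end{claim}

\begin{proof}[Proof of claim]
By \eqref{eq-A} and \eqref{eq-B}, $\tau+(\kappa-1)\pi=O(\delta_F(1+\tau))$. A nonzero $\tau$ is at least $1/2$, so $\tau=0$. If $\kappa>1$, then $\pi=O(\delta_F)$, and hence $|\alpha-q|=O(\delta_F)<1$.
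\end{proof}

This proves (i). The next claim gives all the lower bounds in (ii) and (iii).

\begin{claim}
Fix $\delta<\delta_1$, and suppose that for infinitely many $n$, \eqref{star} fails for some $q\le\delta\sqrt n$. Then $\kappa=0$ and $\delta\ge\delta_0$. Moreover, $\delta\ge\theta_F$ unless $b_3=\zeta=0$.
\end{claim}

\begin{proof}[Proof of claim]
Take a minimizer $G\notin\mathcal T_{n,r,q}$. Since $\pi\le\binom\alpha2/\lambda_0=O(1)$, \eqref{eq-A} and \eqref{eq-B} give $\tau=O(1)$. Thus their error terms are $o(1)$. Now \eqref{eq-B} gives $\alpha\le q$, so $\pi\le q^2/(2\lambda_0)\le\delta^2/\delta_1^2$. By \eqref{eq-A},
\[
q-\alpha+\tau\le\pi+o(1)<1 .
\]
Hence $\alpha=q$, $\beta=0$ and $D\le1$, and $D=1$ because $G\notin\mathcal T_{n,r,q}$. Consequently $\pi\ge\frac{r-1}r-o(1)=\delta_0^2/\delta_1^2-o(1)$. This gives $\delta\ge\delta_0$, and \eqref{eq-B} gives $\kappa=0$.

As $D=1$, moving one vertex turns $K$ into $T_{n,r}$. So $c_i(K)\ge(1-|\zeta|/m-O(n^{-2}))c$ for all $i$, by Lemma \ref{lem-K}(ii). Comparing \eqref{eq-stars} with \eqref{eq-matching} yields $R\le|\zeta|q/m+O(1/n)$. With $u_v=d_H(v)/\sqrt n$, we therefore have
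\[
\sum_vu_v\le2\delta,\qquad\sum_vu_v^2\ge\delta_0^2-o(1),\qquad rb_3\sum_vu_v^3\le2b_1|\zeta|\delta+o(1).
\]
If $\zeta=0<b_3$, this contradicts $(\sum u_v^2)^2\le\sum u_v\sum u_v^3$.

Suppose that $\zeta\ne0$. Fix a small $\eps>0$ and keep only the entries $u_v\ge\eps^2$. Their number is bounded, so boundedly many edges of $H$ join two of the corresponding vertices. Thus their sum is at most $\delta+o(1)$, and the sum of their squares is at least $\delta_0^2-2\delta\eps^2-o(1)$. After multiplication by $1+\eps$, they satisfy \eqref{eq-theta} with $(1+\eps)^4\delta$ in place of $\delta$. Letting $\eps\to0$ gives $\theta_F\le\delta$.
\end{proof}

For the upper bounds we construct graphs with $\lambda\ge\lambda_{n,q}$ and fewer than $qc$ copies of $F$. Let $\kappa<1$, fix $\eps>0$ with $\kappa(1+\eps)^2<1$, and let $q=\lfloor(1+\eps)\delta_1\sqrt n\rfloor$. Add a star with $q-1$ edges to $T_{n,r}$. Then $\pi=(1+\eps)^2+o(1)$ and $R=o(1)$. By Theorem \ref{first-key}, the graph has
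\[
\sigma=q-1+(1+\eps)^2+o(1),\qquad N_F/c=q-1+\kappa(1+\eps)^2+o(1)<q .
\]
In view of \eqref{eq-threshold}, letting $\eps\to0$ gives $\ds(F)\le\delta_1$.

Finally let $\kappa=0$, and let $\delta$ and $\bm u$ satisfy \eqref{eq-theta}; in particular $\zeta\ne0$. Take $r\mid n$ and $q=\lfloor\delta\sqrt n\rfloor$, and let $K$ have parts of sizes $m+1,m-1,m,\dots,m$. In the part with $\zeta t_i=-|\zeta|$, place disjoint stars with $\lfloor u_j\sqrt n\rfloor$ edges, together with isolated edges so that $\alpha=q$. By \eqref{eq-spec}, $\sigma=q+(\|\bm u\|_2^2-\delta_0^2)/\delta_1^2+o(1)$, so the spectral condition holds. By \eqref{eq-stars} and Lemma \ref{lem-K}(ii),
\[
N_F/c=q+\frac r{\sqrt n}\Big(\frac{rb_3}{2b_1}\|\bm u\|_3^3-|\zeta|\delta+o(1)\Big)<q .
\]
Hence $\ds(F)\le\theta_F$.\qed

\subsection{Proof of Theorem \ref{thm-linear}}

We keep the minimizer $G$ from the start of the previous proof. Clearly $k\le q$. By \eqref{eq-spec}, $\sigma(L_{n,r,j})=j+\binom j2/\lambda_0+O(q/n)$ for $j\le q$. So \eqref{eq-threshold} gives
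\begin{equation}\label{eq-k}
q-O(q/n)\le k+\tbinom k2/\lambda_0\le q+O(1),
\end{equation}
and in particular $k\ge q/2$.

If $\kappa\ge1$, then Claim \ref{cl-kappa}, \eqref{eq-count} and \eqref{eq-A} give $N_F(G)/c\ge q-O(q/n)$, which matches \eqref{eq-matching}. Now let $\kappa<1$ and put $\Lambda=k+\kappa(q-k)+\rho(k)$. Since $\Lambda\ge q/2$, it suffices to show that $h_F(n,q)/c=\Lambda+O(q/n)$.

\medskip\noindent{\bf Upper bound.}
If $k=q$, use \eqref{eq-matching}. Otherwise $k>3$ by \eqref{eq-k}. In a smallest part of $T_{n,r}$ place a star with $j$ edges and $k-j$ isolated edges. The spectral condition holds for $j=k$ and fails for $j=1$. Take the least $j$ for which it holds. Passing from $j-1$ to $j$ changes $\pi$ by $O(q/n)$, so $\pi\le q-k+O(q/n)$. Also $R\le\rho(k)+O(q/n^2)$. By Theorem \ref{first-key}, this graph has at most $(\Lambda+O(q/n))c$ copies of $F$.

\medskip\noindent{\bf Lower bound.}
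We have $\alpha\ge1$ by \eqref{eq-A}, and so $\ell:=\alpha-k\ge0$ by Theorem \ref{thm-L}. Let $Z$ be the number of pairs of disjoint edges of $H$, so that $\pi=(\binom\alpha2-Z)/\lambda_0$. By \eqref{eq-A} and \eqref{eq-k},
\[
\tau/2+Z/\lambda_0\le\alpha+\tbinom\alpha2/\lambda_0-q+O(q/n)=O(\ell+1).
\]
Let $\Delta$ be the maximum degree of $H$. If $\Delta\le\alpha/3$, then $Z\ge\alpha^2/6$. Otherwise $Z\ge(\alpha-\Delta)(\Delta-2)\ge\alpha(\alpha-\Delta)/3-2\alpha$. Since $\alpha\ge q/2$, both cases give $\alpha-\Delta=O((\ell+1)n/q)$. As $\rho'=O(q^2/n^2)$ on $[0,\alpha]$, we get
\[
R\ge\rho(\Delta)\ge\rho(k)-O\big((\ell+1)q/n\big).
\]
Moreover, $\pi\ge q-\alpha-O(q/n)$ by \eqref{eq-A}. Inserting these bounds in \eqref{eq-count} gives
\[
N_F(G)/c\ge\Lambda+(1-\kappa)\ell-O\big((\ell+1)q/n\big)\ge\Lambda-O(q/n),
\]
as required.\qed

\subsection{Proof of Theorem \ref{thm-asym}}

We start with some properties of $p=p_F$ and $\Phi=\Phi_F$. Since $\chi(F)>r$, every monomial of $p$ is divisible by $\xi_1\cdots\xi_r$. The terms linear in $\xi_1$ correspond to a map whose only monochromatic edge has color $1$, together with an end of that edge. So their coefficients sum to $1$. Taking $\xi=(t,1,\dots,1)$ with $t\to0$ gives $\varphi_F\le1$.

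Suppose that $g(\xi)>0$ and that $\xi_1$ is the least coordinate. Then $\xi_j\ge\max\{1/2,1-\xi_1\}$ for $j\ge2$, so
\begin{equation}\label{eq-pg}
p(\xi)\ge\xi_1\max\{1/2,1-\xi_1\}^f,\qquad g(\xi)\le\xi_1(1+\xi_1).
\end{equation}
Hence $\varphi_F>0$. The definition of $\Phi$ now gives $\varphi_Fy\le\Phi(y)\le y$ and $\Phi(y)\le\Phi(y+t)\le\Phi(y)+t$ for $t\ge0$. Repeating a nearly optimal $\xi$ shows that $\Phi(y)/y\to\varphi_F$ as $y\to\infty$. It remains to prove the first formula of the theorem.

The average degree gives $\lambda_{n,q}\ge\lambda(T_{n,r})+(2q-O(1))/n$. On the other hand, $q$ edges can be added to $T_{n,r}$ as a graph of maximum degree $o(n)$, and then \eqref{eq-spec2} applies with $X=\varnothing$ for every fixed $\eps$. Thus
\begin{equation}\label{eq-threshold2}
\tfrac n2\big(\lambda_{n,q}-\lambda(T_{n,r})\big)=(1+o(1))q .
\end{equation}
Put $y=q/m$ and fix a small $\eps>0$. As $m\Phi(y)\ge\varphi_Fq$, it suffices to prove $h_F(n,q)/c=m\Phi(y)+O(\eps q)$ for large $n$.

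\medskip\noindent{\bf Upper bound.}
Choose $z\ge0$ and $\xi^1,\dots,\xi^\ell$ with $g(\xi^j)>0$ such that
\[
z+\sum_jg(\xi^j)\ge(1+\eps)y,\qquad z+\sum_jp(\xi^j)\le\Phi(y)+O(\eps y).
\]
Remove every $\xi^j$ with $p(\xi^j)\ge(1-\eps)g(\xi^j)$, and add $g(\xi^j)$ to $z$. Both inequalities persist. By \eqref{eq-pg}, the remaining values $p(\xi^j)$ are bounded below in terms of $\eps$ and $F$. So $\ell=O_\eps(q/n)=o(n)$.

Construct $G$ from $T_{n-\ell,r}$ as follows. Add $\lceil zm\rceil$ class-edges forming a graph of maximum degree $o(n)$. Then add $\ell$ new vertices, and join the $j$th of them to a proportion $\xi^j_i$ of the $i$th part for each $i$, rounding up. Let $\bm x$ equal $1$ on the old vertices and $\sum_i\xi_i^j/(r-1)$ on the $j$th new vertex. Then $\|\bm x\|^2=(1+o(1))n$ and
\[
\bm x^{\rm T}A(G)\bm x-\lambda_0\|\bm x\|^2\ge2zm+\lambda_0\sum_{v\text{ new}}(x_v^2-1)-o(q)=2m\Big(z+\sum_jg(\xi^j)\Big)-o(q).
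\]
By \eqref{eq-threshold2}, $\lambda(G)\ge\lambda_{n,q}$. Call the class-edges and the new vertices {\it special}. Every copy of $F$ contains a special object. The number of copies containing at least two is $o(qn^{f-2})$, and the number containing exactly one is $m(z+\sum_jp(\xi^j))c+o(qc)$. This proves the upper bound.

\medskip\noindent{\bf Lower bound.}
A minimizer $G$ has $N_F(G)=O(qc)=o(n^f)$, so Theorems \ref{thm-stab} and \ref{second-key} apply. Put $W=\alpha+m\sum_{v\in X'}p(\xi(v))$. By \eqref{eq-count2}, $W=O(q)$ and $N_F(G)/c\ge W-O(\eps q)$. Since $m|X'|\le W/\eta$, \eqref{eq-spec2} and \eqref{eq-threshold2} give
\[
\alpha+m\sum_{v\in X'}g(\xi(v))\ge(1-O(\eps))q .
\]
Taking $z=\alpha/m$ in the definition of $\Phi$, we get $W\ge m\Phi((1-O(\eps))y)\ge m\Phi(y)-O(\eps q)$.\qed

\subsection{Proof of Theorem \ref{thm-density}}

The function $\Gamma_s$ vanishes on $[0,1-\frac1{s-1}]$, so the second assertion follows from the first. By Theorem \ref{thm-MWZ} we may assume that $s=4$. Put $\gamma=\lambda(G)/n<1$. The notation of this subsection is independent of the previous ones, and $o(1)$ denotes a quantity tending to $0$ as $\gamma\to1$, uniformly in everything else.

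A {\it weighted graph} has vertex weights $w_i>0$ and symmetric pair weights $A_{ij}\in[0,1]$ with $A_{ii}=0$. A pair is {\it fractional} if $0<A_{ij}<1$. Let $\lambda$ be the spectral radius of the matrix $(A_{ij}w_j)$, and put
\[
k=\sum_{|S|=4}\ \prod_{i\in S}w_i\prod_{\{i,j\}\subseteq S}A_{ij},\qquad Q(\bm x)=\sum_{i,j}A_{ij}w_iw_jx_ix_j-\sum_iw_ix_i^2 .
\]
Then $\lambda\ge1$ if and only if $Q(\bm x)\ge0$ for some $\bm x\ne0$. We write $w(S)=\sum_{i\in S}w_i$ and $e(S)=\sum_{\{i,j\}\subseteq S}A_{ij}w_iw_j$.

Consider the weighted graphs with at most $n$ vertices, total weight $1/\gamma$ and $\lambda\ge1$. One of them is $G$ with all vertex weights $1/(\gamma n)$. By compactness we can choose one that minimizes $k$, then the number of vertices, and then the number of fractional pairs. It suffices to prove that it has $\gamma^4k=\Gamma_4(\gamma)$.

If $k=0$, the Motzkin--Straus theorem \cite{MS} and the Cauchy--Schwarz inequality give $\lambda\le\frac2{3\gamma}<1$. So $k>0$. Also $\lambda=1$, since otherwise we could scale down $A$. Choose a Perron vector $\bm x\ge0$ such that the numbers $y_i=w_ix_i$ sum to $1$, and write $y(S)=\sum_{i\in S}y_i$. Then $Q(\bm x)=0$, at least two entries of $\bm x$ are positive, and
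\begin{equation}\label{eq-perron}
x_i=\sum_jA_{ij}y_j\le1-y_i,\qquad y_i<w_i,\qquad\sum_i(w_i-y_i)=o(1),\qquad\frac{\partial Q}{\partial w_i}=x_i^2 .
\end{equation}
Suppose that every $i$ in a set $U$ has $A_{ij}=1$ for all $j\ne i$. Then $y_i=w_i/(1+w_i)$ on $U$, and Cauchy--Schwarz gives $w(U)^2\le y(U)\sum_{i\in U}w_i(1+w_i)$. As $y(U)\le1$, this yields
\begin{equation}\label{eq-U}
2e(U)\le y(U)\,w(U).
\end{equation}

\begin{claim}\label{cl-replace}
Let $W$ be a set with $A_{uv}=1$ for all $u\in W$ and $v\notin W$, and suppose that exactly one pair $ij$ in $W$ has positive weight. Then $W=\{i,j\}$ and $A_{ij}=1$.
\end{claim}

\begin{proof}[Proof of claim]
Put $e=e(W)\le w(W)^2/4<1$ and $\phi=1-y(W)$. Replace $W$ by two vertices, joined with weight $1$ to each other and to all remaining vertices, whose weights satisfy $w'+w''=w(W)$ and $w'w''=e$. This does not change $k$. By \eqref{eq-perron},
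\[
y(W)=\phi w(W)+e(x_i+x_j)\le\phi w(W)+e\big(2\phi+y(W)\big).
\]
Give the new vertices the entries $x',x''\ge0$ that solve $x'=\phi+w''x''$ and $x''=\phi+w'x'$. Then $w'x'+w''x''=\phi(w(W)+2e)/(1-e)\ge y(W)$. So the new vector is nonzero, and the new matrix does not decrease any of its entries. Hence $\lambda\ge1$ still holds, and the claim follows from minimality.
\end{proof}

\begin{claim}\label{cl-01}
There is no fractional pair. If $u\ne v$ and $A_{uv}=0$, then $x_u\ne x_v$.
\end{claim}

\begin{proof}[Proof of claim]
We keep $\bm x$ fixed. In each case we find a line through our weighted graph along which the total weight and $Q(\bm x)$ are constant and $k$ is concave. At one end of the feasible segment $k$ is no larger, and a vertex or a fractional pair has disappeared. This contradicts minimality.

If there are two fractional pairs, vary their weights in opposite directions, keeping $Q(\bm x)$ fixed. Here $k$ is concave, because the product of the two weights has a nonnegative coefficient in $k$.

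Suppose that $ij$ is the only fractional pair. By Claim \ref{cl-replace} we may assume that $A_{iu}=0$ for some $u\ne i$. Then $k$ and $Q(\bm x)$ are affine in the three variables $w_i$, $w_u$ and $A_{ij}w_i$. So there is a line on which $w_i+w_u$ and $Q(\bm x)$ are constant.

Finally, if $A_{uv}=0$ and $x_u=x_v$, shift weight between $u$ and $v$ and use \eqref{eq-perron}.
\end{proof}

We can now speak of edges and non-edges. Suppose for a contradiction that there is a non-edge. Then $\bm x$ is not constant, so the gradients of $Q$ and $\sum_iw_i$ with respect to $\bm w$ are linearly independent. Hence the first- and second-order Karush--Kuhn--Tucker conditions hold for the problem of minimizing $k$ over $(\bm w,A,\bm x)$ subject to $Q\ge0$, $\sum_iw_i=1/\gamma$ and $0\le A_{ij}\le1$. Write the Lagrangian as $k-\frac\mu2Q+C\sum_iw_i$ with $\mu\ge0$. Let $k_u=\partial k/\partial w_u$, which is the weight of the triangles in $N(u)$, and let $k_{uv}=e(N(u)\cap N(v))$. The first-order conditions are
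\begin{equation}\label{eq-first}
k_u=\tfrac\mu2x_u^2-C,\qquad M_{uv}:=\mu x_ux_v-k_{uv}\ \begin{cases}\ge0&\text{if $uv$ is an edge,}\\ \le0&\text{if $uv$ is a non-edge.}\end{cases}
\end{equation}
Let $\bm\omega$ satisfy $\sum_i\omega_i=\sum_ix_i^2\omega_i=0$, and put $\nu_i=\sum_jA_{ij}x_j\omega_j$. As $\partial Q/\partial x_i=0$, the line $(\bm w+t\bm\omega,A,\bm x+t\bm\nu/2)$ is tangent to the constraints. Along it, the coefficients of $t^2$ in $k$ and in $Q$ are
\[
\frac12\sum_{i,j}A_{ij}k_{ij}\omega_i\omega_j\quad\text{and}\quad\sum_{i,j}A_{ij}x_ix_j\omega_i\omega_j+\sum_iw_i\nu_i^2+\frac14Q(\bm\nu).
\]
Since $\lambda=1$, we have $Q(\bm\nu)\ge-2\sum_iw_i\nu_i^2$. So the second-order condition gives
\begin{equation}\label{eq-second}
\sum_{i,j}A_{ij}M_{ij}\omega_i\omega_j+\frac\mu2\sum_iw_i\nu_i^2\le0 .
\end{equation}

\begin{claim}\label{cl-mu}
We have $\mu=\frac12+o(1)$, and $x_v=1-o(1)$ for every $v$.
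\end{claim}

\begin{proof}[Proof of claim]
By \eqref{eq-perron}, $\sum_{i,j}(1-A_{ij})y_iy_j=\sum_iy_i(1-x_i)\le\sum_i(w_i-y_i)=o(1)$. Hence
\[
k_u=\tfrac16x_u^3+o(1),\qquad k_{uv}=\tfrac12\,y\big(N(u)\cap N(v)\big)^2+o(1).
\]
By Markov's inequality, $x_i=1-o(1)$ on a set of $y$-measure $1-o(1)$. This set contains an edge, so $\mu\ge\frac12-o(1)$ by \eqref{eq-first}. Let $x_u$ be the largest entry. For any $v$, the equation $\frac\mu2(x_u^2-x_v^2)=k_u-k_v$ gives $3(1-x_v^2)\le2(1-x_v^3)+o(1)$. This says that $(1-x_v)^2(1+2x_v)=o(1)$. Finally, \eqref{eq-first} applied to a non-edge gives $\mu\le\frac12+o(1)$.
\end{proof}

\begin{claim}\label{cl-bip}
There are no non-edges $uv$ and $vz$ with $x_u<x_v<x_z$.
\end{claim}

\begin{proof}[Proof of claim]
Otherwise there is an admissible $\bm\omega$ supported on $\{u,v,z\}$ with $\omega_u,\omega_z>0$. The first sum in \eqref{eq-second} is $2A_{uz}M_{uz}\omega_u\omega_z\ge0$, so $\bm\nu=0$. Since $\nu_u=A_{uz}x_z\omega_z$, the set $\{u,v,z\}$ is independent. Then $k$ is affine and $Q(\bm x)$ is constant along $\bm w+t\bm\omega$, and we can remove a vertex as in Claim \ref{cl-01}.
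\end{proof}

Call the end of a non-edge with the larger entry {\it high}, and the other end {\it low}. By Claim \ref{cl-bip} no vertex is both. So the non-edges form a bipartite graph between the high and the low vertices.

\begin{claim}\label{cl-disjoint}
No two non-edges are disjoint.
\end{claim}

\begin{proof}[Proof of claim]
Let $uv$ and $u'v'$ be disjoint non-edges with $u$ and $u'$ high. Put $d=x_u-x_v$, $\Delta=(x_u^2-x_v^2)/2$ and $S=\{i:A_{ui}\ne A_{vi}\}$, and define $d',\Delta',S'$ in the same way. Let $\ell_0=w(S\cap S')$, $\ell=w(S\setminus S')$ and $\ell'=w(S'\setminus S)$. By Claim \ref{cl-mu}, the complement of any neighborhood has weight $o(1)$. So $\ell_0,\ell,\ell'=o(1)$, and
\[
0<d\le\ell_0+\ell,\qquad0<d'\le\ell_0+\ell',\qquad\Delta=(1-o(1))d,\qquad\Delta'=(1-o(1))d' .
\]
Apply \eqref{eq-second} with $\omega_u=-\omega_v=1/\Delta$, $\omega_{v'}=-\omega_{u'}=1/\Delta'$ and all other entries zero. The pairs $uu'$ and $vv'$ are edges, and $A_{ij}M_{ij}\ge M_{ij}$ for all $i\ne j$. Hence the first sum in \eqref{eq-second} is at least
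\[
-\frac{2\,(M_{uu'}+M_{vv'}-M_{uv'}-M_{vu'})}{\Delta\Delta'}=\frac{2\,(\Theta-\mu dd')}{\Delta\Delta'},
\]
where
\[
\Theta=k_{uu'}+k_{vv'}-k_{uv'}-k_{vu'}=\sum_{\text{edges }ij}w_iw_j(A_{ui}A_{uj}-A_{vi}A_{vj})(A_{u'i}A_{u'j}-A_{v'i}A_{v'j}).
\]
Only edges meeting both $S$ and $S'$ contribute to $\Theta$. If $i\in S\cap S'$, then $A_{ui}-A_{vi}$ and $A_{u'i}-A_{v'i}$ are both $1$ when $i$ is high, and both $-1$ when $i$ is low. So the edges from $S\cap S'$ to the common neighborhood of $u,v,u',v'$ contribute $(1-o(1))\ell_0$. The other edges meeting $S\cap S'$ have total weight $o(1)\ell_0$, and the remaining contributing edges have total weight at most $\ell\ell'$. Thus $\Theta\ge(1-o(1))\ell_0-\ell\ell'$.

Next,
\[
\nu_i=\frac{x_uA_{ui}-x_vA_{vi}}{\Delta}-\frac{x_{u'}A_{u'i}-x_{v'}A_{v'i}}{\Delta'} .
\]
For $i\in S\setminus S'$, the first fraction has absolute value $(1+o(1))/d$, and the second is $0$ or $1+o(1)$. As $d=o(1)$, we get $|\nu_i|=(1+o(1))/d$. The set $S'\setminus S$ is treated in the same way, so
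\[
\sum_iw_i\nu_i^2\ge(1-o(1))\Big(\frac\ell{d^2}+\frac{\ell'}{d'^2}\Big)\ge(2-o(1))\frac{\sqrt{\ell\ell'}}{dd'} .
\]
Multiplying \eqref{eq-second} by $\Delta\Delta'/2$, we obtain
\[
(1-o(1))\ell_0+\big(\tfrac14-o(1)\big)\sqrt{\ell\ell'}\le\ell\ell'+(\ell_0+\ell)(\ell_0+\ell')=o(1)\big(\ell_0+\sqrt{\ell\ell'}\big).
\]
Since $d,d'>0$, we have $\ell_0+\sqrt{\ell\ell'}>0$. This is a contradiction when $\gamma$ is close enough to $1$.
\end{proof}

By Claims \ref{cl-bip} and \ref{cl-disjoint}, the non-edges form a star. Let $v$ be its center, $P$ its set of leaves, and $U$ the set of all other vertices. Claim \ref{cl-01} excludes $|P|=1$, and Claim \ref{cl-replace} excludes $|P|=2$. Let $u$ be a leaf of least weight, let $z$ be another leaf, and put $P'=P\setminus\{u,z\}\ne\varnothing$. We have $x_v=y(U)>0$ and $k_{uv}=e(U)$, so \eqref{eq-first} and \eqref{eq-U} give $\mu x_u\le w(U)/2$. By \eqref{eq-first} again,
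\[
w(U)\,w(P')\le k_{uz}-k_{uv}\le\mu x_u(x_z-x_v)\le\tfrac12w(U)\big(y_u+y(P')\big)<\tfrac12w(U)\big(w_u+w(P')\big).
\]
Thus $w(P')<w_u$, contrary to the choice of $u$. We conclude that there is no non-edge, and therefore $\sum_iw_i/(1+w_i)=1$.

\begin{claim}\label{cl-weights}
Among any three vertex weights, the two largest are equal.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $w_1\le w_2<w_3$, and let $e_1,e_2,e_3$ be their elementary symmetric functions. Let $U$ be the set of the other vertices, which is nonempty as $k>0$, and put $\phi=y(U)<1$. With the weights on $U$ fixed, the condition $\lambda=1$ reads
\[
\phi e_1+(1+\phi)e_2+(2+\phi)e_3=1-\phi .
\]
For a small $t>0$, increase $e_2$ by $(2+\phi)t$ and decrease $e_3$ by $(1+\phi)t$. This preserves the condition, and it raises the cubic $(X-w_1)(X-w_2)(X-w_3)$ on $X>0$. Any multiple root of this cubic is a local maximum, so the new cubic still has three positive roots. Take them as the new weights. By \eqref{eq-U}, $k$ changes by
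\[
t\big((2+\phi)e(U)-(1+\phi)w(U)\big)\le t\,w(U)\big(\phi^2/2-1\big)<0,
\]
a contradiction.
\end{proof}

By Claim \ref{cl-weights}, $\gamma\bm w$ has the form $(a,\dots,a,b)$ with $b\le a$. Its entries sum to $1$ and satisfy $\sum_i\frac{\gamma w_i}{\gamma+\gamma w_i}=1$. Hence $\gamma^4k=\Gamma_4(\gamma)$.\qed

\section{Applications}\label{sec-app}

\subsection{The range of $q$ for particular graphs}

Ning and Zhai \cite{NZ} singled out cliques, books, odd cycles and even wheels. Theorem \ref{thm-range} covers all of them. The cases of cliques and odd cycles below are the results of \cite{CL,WL}.

\begin{cor}\label{cor-examples}
\begin{enumerate}
\item[\rm(i)] Cliques, odd cycles and books with at least three pages have $\ds=\delta_0$.
\item[\rm(ii)] The clique $K_{r+1}$ with a pendant edge has $\ds=\delta_1$.
\item[\rm(iii)] For $K_{r+2}$ minus an edge, and for wheels of even order at least six, \eqref{star} holds in a linear range of $q$.
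\end{enumerate}
\end{cor}

\begin{proof}
(i) If $rb_3\delta_0^2<2b_1|\zeta|$, then vectors with one entry show that $\theta_F=\delta_0$. Cliques and odd cycles have $b_2=b_3=0$ and $\zeta=-1$. The book with $t\ge3$ pages has $r=2$, $b_1=2$, $b_2=0$, $b_3\le4$ and $\zeta=-t$.

(ii) Here $b_1=\binom{r+1}2r!\,(r-1)$ and $b_2=r\cdot r!$, so $\kappa=2/(r+1)$.

(iii) For $K_{r+2}$ minus an edge, $b_1=\binom r2r!$ and $b_2=r\cdot r!$, so $\kappa=2$. For the wheel with an odd rim of length $t\ge5$ we have $r=3$. Each of its $2t$ edges is the only monochromatic edge in six maps, so $b_1=12t$. A map counted by $b_2$ gives the color of the hub to two nonadjacent rim vertices, so $b_2=6t(t-3)$. Thus $\kappa=t-3>1$.
\end{proof}

\subsection{The Bollob\'as--Nikiforov inequality near the threshold}

Theorem \ref{thm-asym} includes the case of a constant spectral gap raised in \cite{CL}. It also identifies the best linear bound in terms of the gap.

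\begin{cor}\label{cor-BN}
Let $nt\to\infty$ and $t=o(n)$. Every $n$-vertex graph $G$ with $\lambda(G)\ge\lambda_0+t$ has
\[
N_F(G)\ge\big(\tfrac12\varphi_F-o(1)\big)\,tn\,c(n,F),
\]
and the constant is best possible when $t\to\infty$. For $F=K_{r+1}$ the bound is $\big(\frac{r(r-1)}{2r-1}-o(1)\big)\,t\,(n/r)^r$.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{thm-asym}, \eqref{eq-threshold2} and $\Phi_F(y)\ge\varphi_Fy$. For $K_{r+1}$ we have $p_F(\xi)=\xi_1\cdots\xi_r$. If $\sum_i\xi_i=r-1+u$ with $0<u\le1$, then $p_F(\xi)\ge u$ and $g(\xi)=u+\frac{u^2}{2r-2}$. So $\varphi_F=\frac{2r-2}{2r-1}$, attained at $\xi=(1,\dots,1)$.
\end{proof}

The inequality of \cite{BN}, which holds for all $t$, has the constant $\frac{r-1}{r+1}$ in place of $\frac{r(r-1)}{2r-1}$.

\end{document}
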